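\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[round]{natbib}

\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\smax}{\overline{s}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Strategy-Proof and Nearly Stable Matchings\\ with Budget Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns two-sided matching in which each hospital pays its doctors out of a fixed budget. Stable matchings need not exist, so one asks for an $\alpha$-stable matching, where no hospital can multiply its utility by more than $\alpha$ through a deviation. When wages are small relative to budgets, deferred acceptance attains $\alpha$ close to $1$, but doctors can manipulate it. The known strategy-proof mechanism has $\alpha$ logarithmic in the number of doctors, however small the wages are.

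We close this gap by randomization. Our mechanism is strategy-proof for every outcome of its coins, never exceeds a budget, and runs in nearly linear time. In a market with $N$ contracts, it is $(1+\eps)$-stable with probability $1-\delta$, provided that each wage is at most an $\eps^3/O(\log^2(N/\delta))$ fraction of the budget. The doctors' preferences and the number of hospitals are arbitrary. The failure probability cannot be removed: no strategy-proof mechanism is always $1.05$-stable, even for arbitrarily small wages. Finally, for large wages that are comparable across each doctor's contracts, we reduce the logarithmic ratio to a doubly logarithmic one.
\end{abstract}

\section{Introduction}

This paper asks how much stability must be given up to obtain strategy-proofness in one-to-many matching with budget constraints. Each hospital has a fixed budget, each contract uses part of it, and a hospital's utility is additive over its contracts. The doctors' preferences are private.

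Such constraints arise whenever applicants consume different amounts of a resource. A university funds stipends of several sizes from one endowment, and a locality has a limited capacity for refugee families of different sizes~\citep{DKT23}. In many of these markets a single applicant takes only a small share of the budget. We speak of doctors and hospitals throughout.

Budgets can destroy the existence of stable matchings~\citep{MR86}. One response is to require only pairwise stability~\citep{Abizada16}. Another is to perturb the budgets~\citep{KI17,NNT21}. \citet{KI18} keep both the budgets and coalitional deviations, and call a matching \emph{$\alpha$-stable} if no deviation multiplies a hospital's utility by more than $\alpha$. They later extended this approach to more general constraints~\citep{KI20}.

Let $\smax$ be the largest fraction of a budget taken by one contract, and let $D$ be the set of doctors. \citet{KI18} give two variants of deferred acceptance (DA). The first is $\frac{1}{1-\smax}$-stable but manipulable. The second is strategy-proof for doctors and $\lceil\frac{1+\ln(|D|-1)}{1-\smax}\rceil$-stable. As wages shrink, the first ratio tends to $1$, while the second stays logarithmic. They leave open whether strategy-proofness forces any loss.

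Our contribution has three parts, listed in Table~\ref{tab:summary}. The main one is a randomized mechanism that is exactly strategy-proof and exactly feasible. With probability $1-\delta$, its ratio in a market with $N$ contracts is
\[
1+O\Bigl(\bigl(\smax\log^2(N/\delta)\bigr)^{1/3}\Bigr),
\]
as long as $\smax\log^2(N/\delta)$ is below an absolute constant. The guarantee holds for every preference profile and for all hospitals simultaneously. Thus the cost of strategy-proofness vanishes once a budget can pay polylogarithmically many doctors.

Second, we show that a result of this strength must have this form. Strategy-proof DA mechanisms of the usual kind have a logarithmic ratio even with small wages and randomization. Moreover, every strategy-proof mechanism fails to be $1.05$-stable with positive probability, and bringing that probability down to $\delta$ requires $1/\smax\ge\log^{1-o(1)}(1/\delta)$.

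Third, we allow large wages. If the sizes of each doctor's contracts differ by at most a factor $\Delta$, the term $\log|D|$ can be replaced by $\log\Delta+\log\log(N/\delta)$. We obtain no improvement when wages are large and $\Delta$ is polynomial in $|D|$, and we have not optimized the constants.

\begin{table}[tb]
\centering
\caption{Upper bounds (UB) and lower bounds (LB) on the stability ratio. SP means strategy-proof, and KI refers to \citet{KI18}. The last row assumes that $\smax$ is bounded away from $1$.}
\label{tab:summary}
\smallskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}\hline
\textbf{Wages} & \textbf{Mechanisms} & \textbf{Ratio}\\\hline
Small & Not necessarily SP & UB: $1/(1-\smax)$ (KI)\\\cline{2-3}
& Substitutable, size-monotone DA & UB: $O(\log|D|)$ (KI)\\
& & LB: $\Omega(\log(\smax|D|))$ (Prop.~\ref{prop:da})\\\cline{2-3}
& SP, no failure allowed & LB: $1.05$ (Thm.~\ref{thm:lower})\\\cline{2-3}
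& SP, failure probability $\delta$ & UB: $1+\eps$ (Thm.~\ref{thm:main})\\\hline
Spread $\Delta$ & SP, failure probability $\delta$ & UB: $O(\log\Delta+\log\log\frac{N}{\delta})$ (Thm.~\ref{thm:spread})\\\hline
\end{tabular}
\end{table}

Our mechanism splits the doctors at random into two groups, and each group faces admission cutoffs computed from the reports of the other. Strategy-proofness is then immediate, but stability meets two obstacles. There are exponentially many cutoff vectors, so a vector that clears the market for one group may predict the other group's demand badly. In addition, the two groups may produce very different vectors, and then the doctors rejected in one group can block against those hired in the other. We remove the first obstacle by perturbing every step of the cutoff computation. We remove the second by choosing the two computations so that their outputs are ordered.

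We close the introduction with the sources of these ideas. Pricing one random group by another is due to \citet{GHKSW06}. \citet{CGL11} combine sampling with stable matching to approximate welfare truthfully. Learning prices from a sample is standard in online packing~\citep{DH09,AWY14}, where the usual union bound needs budgets that grow with the number of constraints. Cutoff descriptions of matchings appear in \citet{AL16} and \citet{KK24}. Large markets are known to give approximate incentives under distributional assumptions~\citep{AB19}. The closest work is by \citet{KMRW15}, who compute differentially private cutoffs for ordinary quotas. Their mechanism is approximately truthful and, for unrestricted preference lists, needs quotas that grow like the square root of the number of hospitals. Our noisy thresholds are a form of the sparse vector technique~\citep{DNRRV09}, and their analysis is in the spirit of \citet{GLMRT10} and \citet{GKKMS24}. The principle that a private computation generalizes from a sample is due to \citet{DFHPRR15} and \citet{BNSSSU16}. Our use of posterior probabilities to establish it follows \citet{RRST16} and \citet{JLNRSS20}. We prove all the probabilistic statements that we need.

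\section{Model}

We use the model of \citet{KI18}. A \emph{market} consists of finite sets $D$ of doctors, $H$ of hospitals and $X$ of contracts, a size function $s\colon X\to\mathbb{R}_+$, and a utility function $u\colon X\to\mathbb{R}_+$. Contract $x$ involves doctor $x_D$ and hospital $x_H$, and it uses the fraction $s(x)$ of that hospital's budget. A doctor may have several contracts with the same hospital. For $Y\subseteq X$, we write $Y_d$ and $Y_h$ for the contracts in $Y$ that involve $d$ and $h$, respectively. Both $s$ and $u$ extend additively to sets. Put $N=|X|$ and $\smax=\max_{x\in X}s(x)$. We assume that every participant has a contract, so that $|D|,|H|\le N$.

The market is public. Each doctor $d$ has a private strict preference $\succ_d$ over $X_d\cup\{\emptyset\}$, where $\emptyset$ means being unmatched. A contract is \emph{acceptable} if its doctor prefers it to $\emptyset$. A \emph{matching} is a set $X'$ of acceptable contracts with $|X'_d|\le1$ for every $d$ and $s(X'_h)\le1$ for every $h$. A contract is \emph{desired} at $X'$ if its doctor strictly prefers it to her assignment in $X'$.

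\begin{definition}[$\alpha$-stability]
A matching $X''\subseteq X_h$ is an \emph{$\alpha$-blocking coalition} for a matching $X'$ if every contract in $X''\setminus X'$ is desired at $X'$ and $u(X'')>\alpha\cdot u(X'_h)$. A matching without such a coalition is \emph{$\alpha$-stable}.
\end{definition}

A \emph{mechanism} maps each profile of reports to a matching, possibly at random. In particular, it always respects the budgets. It is \emph{universally strategy-proof} if, for every outcome of its coins and all reports of the others, no doctor gains by misreporting. It is \emph{SD-strategy-proof} if, for all reports of the others and every contract $x\in X_d$, no misreport increases the probability that $d$ obtains $x$ or something she prefers to $x$. The first property implies the second. Our two mechanisms have the stronger property, and our impossibility theorem needs only the weaker one.

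A \emph{choice function} of $h$ maps each $Y\subseteq X_h$ to a set $\Ch_h(Y)\subseteq Y$ of size at most $1$. It is \emph{substitutable} if $\Ch_h(Y')\cap Y\subseteq\Ch_h(Y)$ whenever $Y\subseteq Y'$. It is \emph{size-monotone} if $|\Ch_h(Y)|\le|\Ch_h(Y')|$ whenever $Y\subseteq Y'$. In the \emph{generalized DA}, doctors propose contracts in order of preference, and each hospital holds its choice from the proposals received so far.

\begin{fact}[\citealp{HM05}; \citealp{KI18}]\label{fact:da}
If all choice functions are substitutable and size-monotone, then the generalized DA is strategy-proof. If, in addition, $\alpha\cdot u(\Ch_h(Y))\ge u(Y')$ for all $h$ and all $Y'\subseteq Y\subseteq X_h$ with $s(Y')\le1$, then its output is $\alpha$-stable.
\end{fact}

\section{Negative Results}

We first show that Fact~\ref{fact:da} cannot give a sublogarithmic ratio, even when the wages are small and the choice function is drawn at random.

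\begin{proposition}\label{prop:da}
Let $Q,k$ be positive integers and let $\alpha\ge1$. There is a market with one hospital, fewer than $2^{k+1}Q$ doctors, one contract per doctor, and $\smax=1/(2Q)$ with the following property. For every distribution over substitutable and size-monotone choice functions, there is a profile at which the generalized DA is $\alpha$-stable with probability at most $4\alpha/k$.
\end{proposition}

\begin{proof}
For $i=1,\dots,k$, let $E_i$ consist of $2^iQ$ contracts of size $s_i=2^{-i}/Q$ and utility $s_i(2\alpha)^{-i}$. Put $A_i=E_i\cup\dots\cup E_k$, $A_{k+1}=\emptyset$ and $s_{k+1}=0$. In profile $i$, exactly the contracts of $A_i$ are acceptable, so the output is $\Ch(A_i)$.

Fix $\Ch$, and call $i$ \emph{good} if $\Ch(A_i)$ is $\alpha$-stable in profile $i$. The set $E_i$ has size $1$ and utility $(2\alpha)^{-i}$, whereas $\Ch(A_i)\setminus E_i$ has utility at most $(2\alpha)^{-i-1}$. Hence $s_i|\Ch(A_i)\cap E_i|\ge1/(2\alpha)$ for every good $i$.

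Let $n_i=|\Ch(A_1)\setminus A_{i+1}|$. Substitutability gives $\Ch(A_1)\cap A_{i+1}\subseteq\Ch(A_i)\cap A_{i+1}$, and size-monotonicity gives $|\Ch(A_1)|\ge|\Ch(A_i)|$. Thus $n_i\ge|\Ch(A_i)\cap E_i|$. Since
\[
1\ge s(\Ch(A_1))=\sum_{i=1}^k n_i(s_i-s_{i+1})\ge\frac12\sum_{i=1}^k n_is_i,
\]
at most $4\alpha$ indices are good. Averaging over $i$ proves the claim.
\end{proof}

The next theorem applies to all mechanisms. It shows that a ratio close to $1$ cannot be guaranteed with certainty.

\begin{theorem}\label{thm:lower}
Let $Q\ge2$ be an integer and put $n=1500\,Q\lceil\log_2Q\rceil$. There is a market with $n$ doctors and $\smax=1/Q$ in which every SD-strategy-proof mechanism, at some profile, fails to be $1.05$-stable with probability greater than $\frac14(2n)^{-2n}$. In particular, no deterministic strategy-proof mechanism is $1.05$-stable in this market.
\end{theorem}

\begin{proof}
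Put $\lambda=\lceil\log_2Q\rceil$. A hospital $h^*$ offers every doctor three contracts:
\[
\begin{array}{c|ccc}
 & \text{low} & \text{middle} & \text{high}\\\hline
s & 1/n & 3/(2n) & 1/Q\\
u/s & 1 & 2 & 4
\end{array}
\]
A \emph{reserve for $m$ doctors} is a sequence of $\lceil1.05m/Q\rceil+\lambda$ hospitals, each of which offers every doctor one contract of size $1/Q$ and utility $1$. The market contains a reserve $R$ for $0.28n$ doctors and a separate reserve $R'$ for $Q$ doctors. Consider the list
\[
\underbrace{\text{middle}\succ\text{low}\succ R}_{\text{head}}\ \succ\ \underbrace{\text{high}\succ R'}_{\text{tail}},
\]
where each reserve is listed in its order. For $A,B\subseteq D$, profile $(A,B)$ gives every doctor this list, except that doctors outside $A$ omit the middle contract and doctors outside $B$ omit the tail. Omitted contracts are unacceptable. In the appendix we verify that every $1.05$-stable matching has the following properties.
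\begin{enumerate}
\item[(a)] At $(D,D)$, some doctor is unmatched.
\item[(b)] At $(A,D)$, if some doctor is unmatched, then at most $0.4n$ doctors are matched.
\item[(c)] At $(A,B)$ with $|A|\le0.4n$, if some doctor has no head contract, then some doctor in $B$ has no head contract.
\end{enumerate}
Suppose that the failure probability is at most $\frac14(2n)^{-2n}$ at every profile. Put $p_j=\frac12(2n)^{-j}$. For $j\le2n$, an event of probability at least $p_j$ occurs together with $1.05$-stability with probability at least $p_j/2$.

Start at $(D,D)$ with $j=0$. By (a), some doctor is unmatched with probability at least $p_j$. Suppose that $|A|>0.4n$. By (b), with probability at least $p_j/2$ some doctor in $A$ is unmatched. Hence a particular $d\in A$ is unmatched with probability at least $p_{j+1}$. Remove $d$ from $A$. By SD-strategy-proofness, she is still unmatched with probability at least $p_{j+1}$. Increase $j$ and repeat until $|A|\le0.4n$.

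At this point, with probability at least $p_j$ some doctor has no head contract. By (c), the set $B$ is nonempty, and a particular $d\in B$ has no head contract with probability at least $p_{j+1}$. Remove $d$ from $B$. Omitting the tail cannot raise her probability of obtaining a head contract, so we may increase $j$ and repeat. After at most $2n$ removals in total, $B$ is empty, which contradicts (c).
\end{proof}

This market has polynomially many contracts in $Q$, and the lower bound on the failure probability is $\exp(-O(Q\log^2Q))$. Therefore a guarantee of $1.05$-stability with probability $1-\delta$ requires $1/\smax\ge\log^{1-o(1)}(1/\delta)$.

\section{Framework of Random Cutoffs}

This section replaces choice functions with cutoffs. We give a sufficient condition for approximate stability, and then compute cutoffs from a sample in such a way that they predict the demand of all doctors.

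Each hospital $h$ gives its contracts the ranks $1,\dots,|X_h|$ in nondecreasing order of $u(x)/s(x)$. This ratio is $+\infty$ when $s(x)=0$, and ties are broken in a fixed way. A \emph{cutoff vector} is an element $c$ of $\prod_h\{0,\dots,|X_h|\}$. Vectors are compared coordinatewise. A contract $x$ is \emph{open} at $c$ if its rank exceeds $c_{x_H}$, and \emph{closed} otherwise.

\begin{definition}[$w$-support]
Let $0<w\le1$. A matching $X'$ is \emph{$w$-supported} by a cutoff vector $c$ if every contract desired at $X'$ is closed at $c$ and, for every $h$ with $c_h>0$, the open contracts in $X'_h$ have total size at least $w$.
\end{definition}

\begin{lemma}\label{lem:support}
Let $X'$ be $w$-supported and let $\rho\ge1$. If $X''\subseteq X_h$ has size at most $\rho$ and every contract in $X''\setminus X'$ is desired, then $u(X'')\le(\rho/w)\,u(X'_h)$. In particular, $X'$ is $(1/w)$-stable.
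\end{lemma}

\begin{proof}
If $c_h=0$, then $X''\subseteq X'_h$. Otherwise, let $\pi$ be the largest value of $u/s$ among the closed contracts of $h$. It is finite, because some open contract has positive size. Put $g(x)=\max\{u(x)-\pi s(x),0\}$ and extend $g$ additively. Closed contracts have $g(x)=0$, and open contracts have $u(x)=g(x)+\pi s(x)$. All contracts in $X''\setminus X'$ are closed. Hence
\[
u(X'')\le g(X'')+\pi\rho\le g(X'_h)+\pi\rho\le\frac{\rho}{w}\bigl(g(X'_h)+\pi w\bigr)\le\frac{\rho}{w}\,u(X'_h).\qedhere
\]
\end{proof}

\subsection{Computing Cutoffs}

The \emph{demand} of a doctor at $c$ is her favorite acceptable open contract, if there is one. For $S\subseteq D$, the \emph{load} $\ell_h(S,c)$ is the total size of the contracts of $h$ demanded by doctors in $S$. A doctor keeps her demand when other contracts close. Consequently,
\begin{equation}\label{eq:mono}
c\le c'\text{ and }c_h=c'_h\quad\Longrightarrow\quad\ell_h(S,c)\le\ell_h(S,c').
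\end{equation}

Suppose that we are given a real \emph{threshold} $\tau_{h,k}$ for each $h$ and each $0\le k<|X_h|$, and put $\tau_{h,|X_h|}=+\infty$. We say that $c$ is \emph{admissible at $h$} for $S$ if $\ell_h(S,c)\le\tau_{h,c_h}$. It is \emph{admissible} if this holds at every hospital. Algorithm~\ref{alg:cutoff} raises the cutoffs until they are admissible.

\begin{algorithm}[htb]
\caption{Ascending cutoffs}\label{alg:cutoff}
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{reports of the doctors in $S$, thresholds $\tau$}
\Output{cutoff vector $\hat c(S)$}
$c\leftarrow(0,\dots,0)$\;
\While{$\ell_h(S,c)>\tau_{h,c_h}$ for some $h\in H$}{$c_h\leftarrow c_h+1$\;}
\Return $c$\;
\end{algorithm}

\begin{lemma}\label{lem:least}
The output $c=\hat c(S)$ is the least admissible vector for $S$. If $c_h>0$, then $\ell_h(S,c)>\tau_{h,c_h-1}-\smax$.
\end{lemma}

\begin{proof}
Let $c'$ be admissible. While the current vector $c$ satisfies $c\le c'$, it is admissible at every $h$ with $c_h=c'_h$, by~\eqref{eq:mono}. Such a coordinate is not raised, so $c\le c'$ persists. For the second claim, consider the last time $h$ is raised. Its load exceeds the threshold just before that step, and closing one contract lowers the load by at most $\smax$. By~\eqref{eq:mono}, the load does not decrease afterward.
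\end{proof}

With constant thresholds, the output can depend heavily on one doctor.

\begin{example}
Consider one hospital and doctors $d_1,d_2,d_3$. Doctor $d_i$ has the $k$ contracts of ranks $i,i+3,\dots,i+3(k-1)$, finds them all acceptable, and prefers lower ranks. Every contract has size $\sigma$ and every finite threshold is $2\sigma$. For any two doctors the output is $0$. For all three, the load stays at $3\sigma$ until $d_1$ runs out of contracts, and the output is $3k-2$.
\end{example}

To limit this effect, we draw the $N$ finite thresholds independently from the Gumbel distribution with \emph{target} $B$ and \emph{scale} $\beta>0$, whose distribution function is
\[
G(z)=\exp\bigl(-e^{-(z-B)/\beta}\bigr).
\]
Fix $t\ge e^{\smax/\beta}$. Since $G(z)=G(z+\smax)^{\exp(\smax/\beta)}$, we have, for every $z$,
\begin{equation}\label{eq:gumbel}
G(z)\ge G(z+\smax)^t\qquad\text{and}\qquad 1-G(z)\le t\bigl(1-G(z+\smax)\bigr).
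\end{equation}
The second inequality follows from the first by Bernoulli's inequality. The first also extends to a triangular family of conditions.

\begin{lemma}\label{lem:triangular}
Let $\theta_1,\dots,\theta_k$ be independent with distribution $G$. For each $j$, let $f_j$ be a real function of $(\theta_{j+1},\dots,\theta_k)$ that is nonincreasing in each argument. Then
\[
\Pr[\theta_j<f_j\text{ for all }j]\ \ge\ \Pr[\theta_j<f_j+\smax\text{ for all }j]^{\,t}.
\]
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=0$ is trivial. Note that $f_k$ is a constant. Given $\theta_k=z$, let $g_0(z)$ and $g_1(z)$ be the probabilities that the conditions with $j<k$ hold on the left and on the right, respectively. Then $g_0$ is nonincreasing, and $g_0\ge g_1^t$ by induction. The left side equals
\begin{align*}
G(f_k)\,\E[g_0(\theta_k)\mid\theta_k<f_k]
&\ge G(f_k+\smax)^t\,\E[g_0(\theta_k)\mid\theta_k<f_k+\smax]\\
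&\ge\bigl(G(f_k+\smax)\,\E[g_1(\theta_k)\mid\theta_k<f_k+\smax]\bigr)^t.
\end{align*}
The first step uses~\eqref{eq:gumbel} and the monotonicity of $g_0$. The second uses $g_0\ge g_1^t$ and Jensen's inequality. The last expression is the right side.
\end{proof}

We can now bound the influence of one doctor on the whole cutoff vector, whatever the length of her list. We write $S+d$ for $S\cup\{d\}$.

\begin{lemma}\label{lem:influence}
Let $S\subseteq D$ and $d\in D\setminus S$. For every cutoff vector $c$ and every set $E$ of cutoff vectors,
\begin{align}
\Pr[\hat c(S)=c]&\le t\cdot\Pr[\hat c(S+d)=c],\label{eq:inf1}\\
\frac{\Pr[\hat c(S)\in E]}{N+1}&\ge\left(\frac{\Pr[\hat c(S+d)\in E]}{N+1}\right)^{t}.\label{eq:inf2}
\end{align}
\end{lemma}

\begin{proof}
We begin with~\eqref{eq:inf1}. Let $\mathcal R(S)$ be the event that every $c'\le c$ with $c'\ne c$ is inadmissible for $S$ at some $h$ with $c'_h<c_h$. If $c$ is admissible, then by~\eqref{eq:mono} every $c'\le c$ is admissible wherever it agrees with $c$. Hence $\hat c(S)=c$ if and only if $c$ is admissible and $\mathcal R(S)$ occurs. The event $\mathcal R(S)$ involves only thresholds $\tau_{h,k}$ with $k<c_h$, so
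\[
\Pr[\hat c(S)=c]=\Pr[\mathcal R(S)]\prod_{h\in H}\Pr[\tau_{h,c_h}\ge\ell_h(S,c)].
\]
The same formula holds for $S+d$. Adding $d$ does not decrease any load, so $\mathcal R(S)\subseteq\mathcal R(S+d)$. At $c$, it changes at most one load, by at most $\smax$. The second inequality in~\eqref{eq:gumbel} now gives~\eqref{eq:inf1}.

The proof of~\eqref{eq:inf2} has three steps.

\smallskip\noindent\textbf{Step 1: cells along the list of $d$.}
Put $b^1=(0,\dots,0)$. If $d$ demands a contract $x$ at $b^i$, put
\[
h_i=x_H,\qquad k_i=b^i_{h_i},\qquad\sigma_i=s(x),\qquad\theta_i=\tau_{h_i,k_i},
\]
and obtain $b^{i+1}$ from $b^i$ by raising coordinate $h_i$ by one. After $M\le N$ steps we reach a vector $b^{M+1}$ at which $d$ demands nothing. The pairs $(h_i,k_i)$ are distinct, so $\theta_1,\dots,\theta_M$ are independent with distribution $G$.

For a cutoff vector $c$, let $\iota(c)$ be the largest $i$ with $b^i\le c$. The function $\iota$ is nondecreasing, and its level sets are the cells
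\[
C_i=\{c: c\ge b^i,\ c_{h_i}=k_i\}\quad(i\le M),\qquad C_{M+1}=\{c:c\ge b^{M+1}\}.
\]
Throughout $C_i$, the demand of $d$ is the same as at $b^i$. Thus, for $i\le M$, she adds $\sigma_i$ to the load of $h_i$ and nothing elsewhere. On $C_{M+1}$ she adds nothing.

For $i\le M$, let $v^i$ be the least vector in $C_i$ that is admissible for $S$ at every $h\ne h_i$. Let $v^{M+1}$ be the least admissible vector in $C_{M+1}$. These vectors exist: each set in question contains the largest vector of its cell, and by~\eqref{eq:mono} it is closed under coordinatewise minimum. They do not change if $S$ is replaced by $S+d$. For $i\le M$, put $f_i=\ell_{h_i}(S,v^i)$.

We record two properties. First, $v^i$ and $f_i$ do not depend on any $\theta_j$ with $j\le i$. Indeed, $k_j<b^i_{h_j}$ for $j<i$, and no condition is imposed at $h_i$. Second, $f_i$ is nonincreasing in every threshold. Indeed, raising a threshold can only lower $v^i$, while its coordinate $h_i$ stays fixed, so~\eqref{eq:mono} applies.

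\smallskip\noindent\textbf{Step 2: the output is the first admissible $v^i$.}
Define
\[
I=\min\{i\le M:f_i\le\theta_i\},\qquad I'=\min\{i\le M:f_i+\sigma_i\le\theta_i\},
\]
where the minimum of the empty set is $M+1$. Thus $I$ is the first $i$ for which $v^i$ is admissible for $S$, and $I'$ is the first for $S+d$. We claim that
\begin{equation}\label{eq:first}
\hat c(S)=v^{I}\qquad\text{and}\qquad\hat c(S+d)=v^{I'}.
\end{equation}
Let $i=\iota(\hat c(S))$. Then $v^i\le\hat c(S)$. If $i\le M$, the two vectors agree at $h_i$, so $v^i$ is also admissible at $h_i$ by~\eqref{eq:mono}. In either case $v^i$ is admissible, which gives $v^i=\hat c(S)$ and $I\le i$. Conversely, $\hat c(S)\le v^I$ by Lemma~\ref{lem:least}, so $i\le I$. The argument for $S+d$ is the same.

\smallskip\noindent\textbf{Step 3: comparing $I$ with $I'$.}
Fix $i\le M+1$, and condition on all thresholds other than $\theta_1,\dots,\theta_{i-1}$. Let $J$ be the indicator of the event that $v^i\in E$ and, if $i\le M$, that $f_i+\sigma_i\le\theta_i$. By Step~1, the conditioning determines $J$. Let $r_0$ and $r_1$ be the conditional probabilities that $\theta_j<f_j$ for all $j<i$, and that $\theta_j<f_j+\smax$ for all $j<i$, respectively. The two properties in Step~1 allow us to apply Lemma~\ref{lem:triangular}, so $r_0\ge r_1^t$. By Jensen's inequality,
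\[
\Pr[I=i,\ v^i\in E]\ \ge\ \E[Jr_0]\ \ge\ \E[Jr_1]^t\ \ge\ \Pr[I'=i,\ v^i\in E]^t.
\]
Sum over the at most $N+1$ values of $i$. The convexity of $z\mapsto z^t$ and~\eqref{eq:first} give~\eqref{eq:inf2}.
\end{proof}

\subsection{Cutoffs Computed from a Sample}

Lemma~\ref{lem:influence} implies that the output reveals little about which doctors were sampled. As a result, the sample remains representative at the very cutoffs that it produced.

\begin{theorem}\label{thm:predict}
Let $0<\gamma\le1$, $L\ge1$ and $\smax\le\gamma^3/(2L^2)$. Let $S$ contain each doctor independently with probability $q\in(0,1)$. Draw the thresholds independently of $S$, with target $B$ and scale $\beta=\gamma^2/L$, and put $c=\hat c(S)$. With probability at least $1-6N^2e^{-L}$, every finite threshold lies in $[B-\gamma^2,B+\gamma^2]$ and every hospital $h$ satisfies
\begin{equation}\label{eq:predict}
e^{-2\gamma}q\,\ell_h(D,c)-\frac{\gamma^2}{2}\ \le\ \ell_h(S,c)\ \le\ e^{2\gamma}q\,\ell_h(D,c)+\frac{\gamma^2}{2}.
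\end{equation}
\end{theorem}

\begin{proof}
Both $G(B-\beta L)$ and $1-G(B+\beta L)$ are at most $e^{-L}$. Hence the claim about thresholds fails with probability at most $2Ne^{-L}$.

Put $t=1+\gamma/L$. Since $\smax/\beta\le\gamma/(2L)$, we have $e^{\smax/\beta}\le t\le e^\gamma$. Order the doctors, let $Y_d$ be the indicator of $d\in S$, and let $Y_{<d}$ collect the indicators of the earlier doctors. Define the posterior probabilities
\[
\pi_d=\Pr[Y_d=1\mid Y_{<d},\,c].
\]
We first show that they are all close to $q$. Fix $d$ and a value of $Y_{<d}$. Let $P_0$ and $P_1$ be the conditional distributions of $c$ when, in addition, $Y_d=0$ and $Y_d=1$, respectively. Average Lemma~\ref{lem:influence} over the later indicators, using Jensen's inequality for~\eqref{eq:inf2}. This gives $P_0\le tP_1$ pointwise, and
\[
\frac{P_0(E)}{N+1}\ge\left(\frac{P_1(E)}{N+1}\right)^t\quad\text{for every }E.
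\]
Take $E=\{v:P_1(v)>e^\gamma P_0(v)\}$ and $a=P_1(E)/(N+1)$. Then $e^{-\gamma}a\ge a^t$, so $a\le e^{-\gamma/(t-1)}=e^{-L}$. Thus $P_0(E)\le P_1(E)\le(N+1)e^{-L}$. When $c\notin E$, the ratio $P_0(c)/P_1(c)$ lies in $[e^{-\gamma},e^\gamma]$, and Bayes' rule gives
\begin{equation}\label{eq:posterior}
\pi_d=\frac{q}{q+(1-q)P_0(c)/P_1(c)}\in[e^{-\gamma}q,\ e^{\gamma}q].
\end{equation}
Therefore~\eqref{eq:posterior} holds for all doctors, except with probability at most $N(N+1)e^{-L}$.

Next, fix $h$ and condition on $c$. Put $\sigma=\gamma^3/(2L^2)$. The weights $w_d=\ell_h(\{d\},c)/\sigma$ are now constants in $[0,1]$. For every real $\lambda$,
\[
\E[e^{\lambda w_dY_d}\mid Y_{<d},c]=1+\pi_d(e^{\lambda w_d}-1)\le\exp\bigl((e^\lambda-1)w_d\pi_d\bigr).
\]
Taking conditional expectations one doctor at a time, we see that $\exp(\lambda\sum_dw_dY_d-(e^\lambda-1)\sum_dw_d\pi_d)$ has expectation at most $1$. Apply Markov's inequality with $\lambda=\gamma$ and $\lambda=-\gamma$, and use $e^\gamma-1\le\gamma e^\gamma$ and $1-e^{-\gamma}\ge\gamma e^{-\gamma}$. Except with probability $2e^{-L}$, we obtain
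\[
e^{-\gamma}\sum_dw_d\pi_d-\frac L\gamma\ \le\ \sum_dw_dY_d\ \le\ e^{\gamma}\sum_dw_d\pi_d+\frac L\gamma.
\]
Multiplying by $\sigma$ and using~\eqref{eq:posterior} and $\sigma L/\gamma\le\gamma^2/2$ yields~\eqref{eq:predict}. Over all hospitals, the total failure probability is at most $(2N+N(N+1)+2N)e^{-L}\le6N^2e^{-L}$.
\end{proof}

\section{Strategy-Proof Nearly Stable Mechanism}

This section presents the main mechanism. Given $\eps\in(0,1]$ and $\delta\in(0,1)$, put
\[
\gamma=\frac{\eps}{30},\qquad L=\ln\frac{12N^2}{\delta},\qquad\beta=\frac{\gamma^2}{L}.
\]
A small sample $S$ determines the cutoffs $c$ for the remaining doctors $T$. The sample cannot be discarded, because one valuable unmatched doctor may block on her own. It faces cutoffs $c'$ computed from $T$ with a slightly more generous target, which will ensure that $c'\le c$. Each hospital keeps a separate account for each group. Algorithm~\ref{alg:main} gives the details.

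\begin{algorithm}[htb]
\caption{Exchanged cutoffs}\label{alg:main}
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{reports of all doctors, $\eps$, $\delta$}
\Output{matching}
put each doctor in $S$ independently with probability $\gamma$, and let $T\leftarrow D\setminus S$\;
$c\leftarrow\hat c(S)$, using random thresholds with target $\gamma(1-8\gamma)$ and scale $\beta$\;
$c'\leftarrow\hat c(T)$, using fresh random thresholds with target $1$ and scale $\beta$\;
post $c$ to $T$ and $c'$ to $S$\;
give each hospital an account of $1-4\gamma$ for $T$ and an account of $4\gamma$ for $S$\;
\ForEach{doctor $d$, in a fixed order}{
let her menu consist of her contracts that are open at the vector posted to her group and fit in the balance of their hospital's account for her group\;
assign her favorite acceptable contract in the menu, if any, and charge that account\;
}
\Return the assigned contracts\;
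\end{algorithm}

\begin{lemma}\label{lem:sp}
In every market, Algorithm~\ref{alg:main} returns a matching and is universally strategy-proof.
\end{lemma}

\begin{proof}
The two accounts of a hospital sum to $1$ and are never overdrawn. Fix the partition and all thresholds. For $d\in T$, the vector $c$ depends only on the reports in $S$. The balances that she meets depend only on $c$ and on the reports of earlier doctors in $T$. Her menu is therefore independent of her report, and a truthful report selects her best option. The same argument applies to $d\in S$.
\end{proof}

\begin{lemma}\label{lem:main}
If $\smax\le\gamma^3/(2L^2)$, then with probability at least $1-\delta$ the output of Algorithm~\ref{alg:main} is $(1-\eps/2)$-supported by $c$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:predict} to $S$ with $q=\gamma$, and to $T$ with $q=1-\gamma$. By a union bound, both conclusions hold with probability at least $1-12N^2e^{-L}=1-\delta$. Assume that they do, and fix a hospital $h$. Since $\gamma\le1/30$, we have $e^{2\gamma}\le1+2.1\gamma$.

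First, the account for $T$ suffices. The vector $c$ is admissible for $S$, and a hospital without open contracts has load $0$. Hence $\ell_h(S,c)\le\gamma(1-7\gamma)$. The left inequality in~\eqref{eq:predict} gives
\begin{equation}\label{eq:T}
\ell_h(T,c)\le\ell_h(D,c)\le e^{2\gamma}(1-6.5\gamma)\le1-4\gamma.
\end{equation}

Second, the account for $S$ suffices. We have $\ell_h(T,c')\le1+\gamma^2$. Put $r=e^{2\gamma}/(1-\gamma)\le1+3.3\gamma$. The left inequality in~\eqref{eq:predict}, applied to $T$, gives $\ell_h(D,c')\le r(\ell_h(T,c')+\gamma^2/2)$. Subtracting the load of $T$, we get
\[
\ell_h(S,c')\le(r-1)(1+\gamma^2)+r\gamma^2/2\le4\gamma.
\]
By induction along the order of the doctors, every doctor thus receives her demand at the vector posted to her group.

Third, the two vectors are ordered. All thresholds used for $c'$ are at least $1-\gamma^2$. By~\eqref{eq:T}, the vector $c$ is admissible for $T$ under these thresholds. Lemma~\ref{lem:least} gives $c'\le c$. A desired contract is closed at the vector posted to its doctor, and hence it is closed at $c$.

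Finally, suppose that $c_h>0$. Since $\smax\le\gamma^2/2$, Lemma~\ref{lem:least} gives $\ell_h(S,c)\ge\gamma(1-9.5\gamma)$. The right inequality in~\eqref{eq:predict} then gives $\ell_h(D,c)\ge e^{-2\gamma}(1-10\gamma)\ge1-12\gamma$. As $\ell_h(S,c)\le\gamma$, it follows that
\[
\ell_h(T,c)\ge1-13\gamma\ge1-\eps/2.
\]
The contracts counted here are assigned to $h$ and are open at $c$.
\end{proof}

Together, these lemmas give our main result.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1]$ and $\delta\in(0,1)$. Algorithm~\ref{alg:main} is universally strategy-proof and always respects the budgets. If
\[
\smax\le\frac{\eps^3}{54000\,\ln^2(12N^2/\delta)},
\]
then, for every preference profile, its output is $(1+\eps)$-stable with probability at least $1-\delta$. It can be implemented with $O(N\log N)$ arithmetic operations and random draws.
\end{theorem}

\begin{proof}
The condition is $\smax\le\gamma^3/(2L^2)$, and $1/(1-\eps/2)\le1+\eps$. The guarantees therefore follow from Lemmas~\ref{lem:support}, \ref{lem:sp} and~\ref{lem:main}. Ranking the contracts takes $O(N\log N)$ steps. Algorithm~\ref{alg:cutoff} performs at most $N$ raises. Each raise moves at most one doctor forward in her list and changes at most two loads. With a pointer for each doctor and a list of the hospitals at which the current vector is inadmissible, a run takes $O(N)$ steps. The final assignment also takes $O(N)$ steps.
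\end{proof}

Two consequences are immediate. The first concerns $\rho$ resources, as in refugee resettlement. Each contract has sizes $s_1(x),\dots,s_\rho(x)$, and matchings and coalitions must respect a budget of $1$ in each resource. Without strategy-proofness, \citet{KI20} obtain the ratio $\rho/(1-\smax)$, where $\smax$ is now the largest of all these sizes.

\begin{corollary}
With $\rho$ resources, and under the condition of Theorem~\ref{thm:main}, there is a universally strategy-proof mechanism that is $(1+\eps)\rho$-stable with probability at least $1-\delta$.
\end{corollary}

\begin{proof}
Run Algorithm~\ref{alg:main} with $s(x)=\max_is_i(x)$. Its output respects every budget. A feasible coalition has size at most $\rho$ under $s$, so Lemmas~\ref{lem:support} and~\ref{lem:main} apply.
\end{proof}

The second consequence moves the error from stability to incentives.

\begin{corollary}
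Under the condition of Theorem~\ref{thm:main}, there is a mechanism that is always $(1+\eps)$-stable and in which a misreport raises a doctor's probability of obtaining a given contract or a better one by at most $2\delta$.
\end{corollary}

\begin{proof}
Run Algorithm~\ref{alg:main} and test whether its output is $(1-\eps/2)$-supported by $c$. If it is not, return instead the $\frac1{1-\smax}$-stable matching of \citet[Theorem~4]{KI18}. This changes the output with probability at most $\delta$ under the truthful report, and also under any misreport.
\end{proof}

\section{Comparable Wages}

This section drops the assumption that wages are small. We say that a market has \emph{spread} $\Delta\ge1$ if $s(x)\le\Delta\cdot s(y)$ whenever $x$ and $y$ belong to the same doctor. The sizes of different doctors may differ arbitrarily. For example, the spread is $1$ if all budgets are equal and each doctor has a fixed wage. The market in Proposition~\ref{prop:da} has spread $1$, so the logarithmic barrier for DA applies to this case as well.

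Assume that $\smax<1$, let $L$ be as before, and put
\[
\kappa=\frac{1-\smax}{2},\qquad\sigma=\frac{\kappa}{54000L^2},\qquad K=\left\lceil\frac{\Delta}{\sigma}\right\rceil,\qquad\alpha=\left\lceil\frac{1+\ln K}{\kappa}\right\rceil.
\]
Call a doctor and her contracts \emph{light} if all these contracts have size at most $\sigma$, and \emph{heavy} otherwise. This classification is public, and every heavy contract has size at least $1/K$.

We match the two kinds of doctors separately. Each hospital sets aside the fraction $\kappa$ of its budget for light doctors, who are matched by Algorithm~\ref{alg:main} with sizes $s/\kappa$ and $\eps=1$. Heavy doctors are matched by the generalized DA, using a truncation of the matroid of \citet{KI18}. A set $Y$ of heavy contracts of $h$ is \emph{independent} if
\[
|Y|\le K\qquad\text{and}\qquad\bigl|\{x\in Y:s(x)>1/(j\alpha)\}\bigr|\le j\quad(j=1,\dots,K).
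\]
These are upper bounds on nested sets, so they define a matroid. The choice function $\Ch_h$ selects a maximum-utility basis of the proposed contracts greedily, with fixed tie-breaking.

\begin{lemma}\label{lem:heavy}
The generalized DA on the heavy doctors is strategy-proof and $\alpha$-stable, and it spends at most $1-\kappa$ at each hospital.
\end{lemma}

\begin{proof}
In an independent set, the $(j+1)$st largest contract has size at most $1/(j\alpha)$. The total size is therefore at most $\smax+(1+\ln K)/\alpha\le\smax+\kappa=1-\kappa$.

The greedy rule rejects a contract exactly when it is spanned by proposed contracts of higher priority, so the rule is substitutable. It is size-monotone because the number of chosen contracts is the rank of the proposed set.

Let $y_1,y_2,\dots$ be proposed contracts of total size at most $1$, listed by nonincreasing size. There are at most $K$ of them, and $s(y_i)\le1/i$. Grouping the indices by their residues modulo $\alpha$ therefore gives at most $\alpha$ independent sets. None has greater utility than the chosen set, so Fact~\ref{fact:da} applies.
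\end{proof}

Combining the two submarkets gives the following bound.

\begin{theorem}\label{thm:spread}
For every market with $\smax<1$ and spread $\Delta$, and every $\delta\in(0,1)$, there is a universally strategy-proof polynomial-time mechanism whose output is $\alpha$-stable with probability at least $1-\delta$, where
\[
\alpha=O\left(\frac{1}{1-\smax}\,\log\frac{\Delta\ln(12N^2/\delta)}{1-\smax}\right).
\]
\end{theorem}

\begin{proof}
The two submarkets do not interact, so strategy-proofness and feasibility follow from Lemmas~\ref{lem:sp} and~\ref{lem:heavy}. By Lemma~\ref{lem:main}, with probability at least $1-\delta$ the matching of the light doctors is $\frac12$-supported with respect to the sizes $s/\kappa$. Assume that it is.

Let $X''\subseteq X_h$ be a matching whose contracts are all assigned or desired. Its light part has rescaled size at most $1/\kappa$. By Lemma~\ref{lem:support}, the utility of that part is at most $2/\kappa\le\alpha$ times the utility that $h$ receives from light doctors. By Lemma~\ref{lem:heavy}, the utility of the heavy part is at most $\alpha$ times the utility that $h$ receives from heavy doctors. Adding the two bounds shows that $X''$ is not $\alpha$-blocking.
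\end{proof}

\section{Conclusion}

We have shown that strategy-proofness costs almost no stability in budget-constrained matching when wages are polylogarithmically small. Two random groups of doctors exchange cutoffs, and the resulting matching is $(1+\eps)$-stable with high probability for arbitrary preferences. Substitutable and size-monotone choice functions cannot achieve this, and no strategy-proof mechanism can achieve it with certainty. For large wages of bounded spread, the same method gives a doubly logarithmic ratio.

Two questions remain. For deterministic mechanisms with small wages, our lower bound of $1.05$ is far from the logarithmic upper bound. For arbitrary wages and spread, we do not know whether a sublogarithmic ratio is attainable with a constant failure probability.

\begin{thebibliography}{99}\small

\bibitem[Abizada(2016)]{Abizada16}
A.~Abizada. Stability and incentives for college admissions with budget constraints. \emph{Theoretical Economics}, 11(2), 2016.

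\bibitem[Agrawal et~al.(2014)]{AWY14}
S.~Agrawal, Z.~Wang, and Y.~Ye. A dynamic near-optimal algorithm for online linear programming. \emph{Operations Research}, 62(4), 2014.

\bibitem[Azevedo and Budish(2019)]{AB19}
E.~M. Azevedo and E.~Budish. Strategy-proofness in the large. \emph{Review of Economic Studies}, 86(1), 2019.

\bibitem[Azevedo and Leshno(2016)]{AL16}
E.~M. Azevedo and J.~D. Leshno. A supply and demand framework for two-sided matching markets. \emph{Journal of Political Economy}, 124(5), 2016.

\bibitem[Bassily et~al.(2016)]{BNSSSU16}
R.~Bassily, K.~Nissim, A.~Smith, T.~Steinke, U.~Stemmer, and J.~Ullman. Algorithmic stability for adaptive data analysis. In \emph{STOC}, 2016.

\bibitem[Chen et~al.(2011)]{CGL11}
N.~Chen, N.~Gravin, and P.~Lu. Mechanism design without money via stable matching. arXiv:1104.2872, 2011.

\bibitem[Delacr\'etaz et~al.(2023)]{DKT23}
D.~Delacr\'etaz, S.~D. Kominers, and A.~Teytelboym. Matching mechanisms for refugee resettlement. \emph{American Economic Review}, 113(10), 2023.

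\bibitem[Devanur and Hayes(2009)]{DH09}
N.~R. Devanur and T.~P. Hayes. The adwords problem: Online keyword matching with budgeted bidders under random permutations. In \emph{EC}, 2009.

\bibitem[Dwork et~al.(2015)]{DFHPRR15}
C.~Dwork, V.~Feldman, M.~Hardt, T.~Pitassi, O.~Reingold, and A.~Roth. Preserving statistical validity in adaptive data analysis. In \emph{STOC}, 2015.

\bibitem[Dwork et~al.(2009)]{DNRRV09}
C.~Dwork, M.~Naor, O.~Reingold, G.~N. Rothblum, and S.~Vadhan. On the complexity of differentially private data release. In \emph{STOC}, 2009.

\bibitem[Ghazi et~al.(2024)]{GKKMS24}
B.~Ghazi, P.~Kamath, R.~Kumar, P.~Manurangsi, and A.~Sealfon. Individualized privacy accounting via subsampling with applications in combinatorial optimization. In \emph{ICML}, 2024. arXiv:2405.18534.

\bibitem[Goldberg et~al.(2006)]{GHKSW06}
A.~V. Goldberg, J.~D. Hartline, A.~R. Karlin, M.~Saks, and A.~Wright. Competitive auctions. \emph{Games and Economic Behavior}, 55(2), 2006.

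\bibitem[Gupta et~al.(2010)]{GLMRT10}
A.~Gupta, K.~Ligett, F.~McSherry, A.~Roth, and K.~Talwar. Differentially private combinatorial optimization. In \emph{SODA}, 2010.

\bibitem[Hatfield and Milgrom(2005)]{HM05}
J.~W. Hatfield and P.~R. Milgrom. Matching with contracts. \emph{American Economic Review}, 95(4), 2005.

\bibitem[Jung et~al.(2020)]{JLNRSS20}
C.~Jung, K.~Ligett, S.~Neel, A.~Roth, S.~Sharifi-Malvajerdi, and M.~Shenfeld. A new analysis of differential privacy's generalization guarantees. In \emph{ITCS}, 2020.

\bibitem[Kamada and Kojima(2024)]{KK24}
Y.~Kamada and F.~Kojima. Fair matching under constraints: Theory and applications. \emph{Review of Economic Studies}, 91(2), 2024.

\bibitem[Kannan et~al.(2015)]{KMRW15}
S.~Kannan, J.~Morgenstern, A.~Roth, and Z.~S. Wu. Approximately stable, school optimal, and student-truthful many-to-one matchings (via differential privacy). In \emph{SODA}, 2015. arXiv:1407.2640.

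\bibitem[Kawase and Iwasaki(2017)]{KI17}
Y.~Kawase and A.~Iwasaki. Near-feasible stable matchings with budget constraints. In \emph{IJCAI}, 2017. arXiv:1705.07643.

\bibitem[Kawase and Iwasaki(2018)]{KI18}
Y.~Kawase and A.~Iwasaki. Approximately stable matchings with budget constraints. In \emph{AAAI}, 2018. arXiv:1711.07359.

\bibitem[Kawase and Iwasaki(2020)]{KI20}
Y.~Kawase and A.~Iwasaki. Approximately stable matchings with general constraints. In \emph{AAMAS}, 2020. arXiv:1907.04163.

\bibitem[Mongell and Roth(1986)]{MR86}
S.~J. Mongell and A.~E. Roth. A note on job matching with budget constraints. \emph{Economics Letters}, 21(2), 1986.

\bibitem[Nguyen et~al.(2021)]{NNT21}
H.~Nguyen, T.~Nguyen, and A.~Teytelboym. Stability in matching markets with complex constraints. \emph{Management Science}, 67(12), 2021.

\bibitem[Rogers et~al.(2016)]{RRST16}
R.~Rogers, A.~Roth, A.~Smith, and O.~Thakkar. Max-information, differential privacy, and post-selection hypothesis testing. In \emph{FOCS}, 2016.

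\end{thebibliography}

\appendix
\section*{Omitted Proofs}

It remains to verify properties (a)--(c) in the proof of Theorem~\ref{thm:lower}. Fix an $\alpha$-stable matching, where $\alpha=21/20$.

\paragraph{The reserves.}
A doctor \emph{reaches} a hospital of a reserve if she lists it and receives nothing that she prefers to it. We claim that if at most $m$ doctors reach the first hospital of a reserve for $m$ doctors, then all of them are matched in that reserve.

A hospital reached by $k$ doctors can form a coalition of utility $\min\{k,Q\}$. It therefore hires at least $\min\{k,Q\}/\alpha$ of them. After the first $\lceil\alpha m/Q\rceil$ hospitals, fewer than $Q$ doctors remain. Each of the last $\lambda$ hospitals at least halves this number, so none remains at the end.

The reserve $R$ has $442\lambda$ hospitals and $R'$ has $\lambda+2$. Each of them hires at most $Q$ doctors, and $h^*$ signs at most $Q$ high contracts. Hence
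\begin{equation}\label{eq:others}
\text{at most }(443\lambda+3)Q\le0.3n\text{ doctors hold a contract that is neither low nor middle.}
\end{equation}

Let $z_1,z_2,z_3$ be the fractions of its budget that $h^*$ spends on low, middle and high contracts. Then $z_1+z_2+z_3\le1$, and the utility of $h^*$ is $U=z_1+2z_2+4z_3$. The number of doctors with a low or middle contract is $(z_1+\frac23z_2)n$.

\paragraph{Property (a).}
Suppose that everyone is matched. By~\eqref{eq:others}, $z_1+\frac23z_2\ge0.7$, and so $\frac13z_2+z_3\le0.3$. Therefore $U\le1+z_2+3z_3\le1.9$. At $(D,D)$, every doctor ranks her middle contract first. Any $2n/3$ of these contracts have size $1$ and utility $2>1.05\cdot1.9$. They form an $\alpha$-blocking coalition, a contradiction.

\paragraph{Property (b).}
At $(A,D)$, every doctor lists $R'$. If someone is unmatched, then more than $Q$ doctors reach the first hospital of $R'$. They all desire their high contracts, and $Q$ of these contracts have size $1$ and utility $4$. Hence
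\[
\frac{80}{21}\le U\le4-2(z_1+z_2),
\]
which gives $z_1+z_2\le2/21<0.1$. Together with~\eqref{eq:others}, this shows that at most $0.4n$ doctors are matched.

\paragraph{Property (c).}
Suppose that $|A|\le0.4n$ and that every doctor in $B$ holds a head contract. Then nobody holds a tail contract, so $z_3=0$. Only doctors in $A$ can hold middle contracts, so $z_2\le0.6$. Every doctor without a middle contract holds or desires her low contract. Thus $h^*$ can keep its middle contracts and add $\lfloor(1-z_2)n\rfloor$ low contracts of other doctors. This coalition has utility at least $1+z_2-1/n$. Stability gives $z_1+2z_2\ge\frac{20}{21}(1+z_2)-\frac1n$, and hence
\[
z_1+\frac23z_2\ \ge\ \frac{20-8z_2}{21}-\frac1n\ \ge\ \frac{15.2}{21}-\frac1{3000}\ >\ 0.72.
\]
Fewer than $0.28n$ doctors therefore reach the first hospital of $R$, and all of them are matched in $R$. Every doctor then holds a head contract, which proves (c).\qed

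\end{document}
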